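\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Nonnegative curvature and complex cohomology: a short proof]
{Nonnegative curvature, cohomogeneity one and complex cohomology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dessai showed that infinitely many complex cohomology rings occur among closed
simply connected eight-manifolds with nonnegative curvature and an isometric
cohomogeneity one action. We give a short proof, in which a numerical invariant
of the ring is obtained from the degree two classes with vanishing cube. The
method also classifies the complex cohomology rings of all manifolds in his
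family.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of a theorem of Dessai on the cohomology rings
of nonnegatively curved manifolds with large symmetry. All manifolds are closed,
and curvature means sectional curvature. Cohomology has complex coefficients
unless others are indicated. Isomorphisms of cohomology rings are understood to
be graded and $\C$-linear, although this makes no difference for the results
(see Remarks \ref{final}).

We first recall the background. Gromov \cite{Gr81} bounded the total Betti
number of a nonnegatively curved manifold in terms of its dimension. Grove
\cite{Gr93} asked whether simply connected manifolds of a given dimension, with
curvature bounded below and diameter bounded above, have only finitely many
rational homotopy types. The answer is no. Fang and Rong \cite{FR01} found
counterexamples in dimensions $\geq 22$ which differ in their complex cohomology
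rings. Totaro \cite{To03} found nonnegatively curved ones in dimension $6$ which
differ in their rational cohomology rings. Herrmann \cite{He14} constructed
homogeneous examples in dimension $13$, again distinguished over $\C$. For
cohomogeneity one, Dessai proved the following \cite[Th.~1.1]{De15}.

\begin{theorem}[Dessai]\label{main}
There is an infinite sequence of simply connected Riemannian eight-manifolds of
nonnegative curvature, each with an isometric action of cohomogeneity one, no
two of which have isomorphic complex cohomology rings.
\end{theorem}

We use his manifolds. They are $\C P^1$-bundles $M_{k,l}$ over the flag manifold
$F=SU(3)/T$, indexed by pairs of integers $(k,l)\neq(0,0)$. We will see that
\emph{the sequence $M_{k,1}$, $k\geq 4$, has the required properties}. The
invariant which separates its members comes from the triple
\begin{equation}\label{triple}
n(k,l)=(n_1,n_2,n_3):=(2kl-l^2,\ k^2-2kl,\ l^2-k^2).
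\end{equation}
Call two triples \emph{equivalent} if they agree up to order and a common
non-zero factor. A few more lines give a classification, which sharpens the
finiteness statement \cite[Th.~3.4]{De15}.

\begin{theorem}\label{classification}
The complex cohomology rings of $M_{k,l}$ and $M_{\tilde k,\tilde l}$ are
isomorphic if and only if $n(k,l)$ and $n(\tilde k,\tilde l)$ are equivalent.
\end{theorem}

The difficulty in Theorem \ref{main} is algebraic: an isomorphism between the
cohomology rings of two total spaces has no a priori reason to respect the
cohomology of the base. The proof in \cite{De15}, the only earlier one we know
of, uses a section to derive an endomorphism of $H^*(F)$ from the isomorphism.
It brings this endomorphism into one of two normal forms and then treats the
remaining matrix entries in a series of cases. Here all of this is replaced by
the expansion of one cube. If no $n_i$ is zero, the degree two classes of
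$M_{k,l}$ with vanishing cube form three lines, and these lie in $H^2(F)$. An
isomorphism must permute them, and it is then determined by the permutation and
two scalars.

Several ingredients have been used before. The manifolds and their geometric
properties are taken from \cite[\S2]{De15}, and relations $x^3=0$ also enter
Dessai's computations. The idea of restricting isomorphisms by first listing
all degree two classes with vanishing cube is used by Herrmann
\cite[\S\S2, 6]{He14} for his homogeneous examples. In recent work on
cohomological rigidity, Fu, Gong, Ivanov and Li \cite[\S4]{FGIL26} study
integral cohomology isomorphisms between $\C P^1$-bundles over six-manifolds.
They work with the same fiber class as we do, up to normalization. By factoring
the quartic intersection form they show that the cohomology of the base is
preserved, under a hypothesis which for the base $F$ amounts to
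$n_1n_2n_3\neq0$. Working with cubes makes the factorization unnecessary and at
the same time identifies the map induced on the base.

In Section \ref{geometry} we construct the manifolds and check their geometric
properties. Section \ref{cohomology} describes their cohomology rings and the
classes with vanishing cube. Theorem \ref{main} is proved in Section
\ref{proofmain} and Theorem \ref{classification} in Section \ref{proofclass}.
No result of \cite{De15}, \cite{He14} or \cite{FGIL26} is assumed.

\section{Geometric properties of the manifolds $M_{k,l}$}\label{geometry}

Let $T\subset SU(3)$ be the torus of diagonal matrices
$t=\mathrm{diag}(t_1,t_2,t_3)$. Fix integers $(k,l)\neq(0,0)$ and consider the
surjective character $\chi:T\to S^1$, $\chi(t)=t_1^kt_2^l$. Give $SU(3)$ a
bi-invariant metric and $\C P^1$ the round Fubini--Study metric. The torus acts
freely and isometrically on the Riemannian product $SU(3)\times\C P^1$ by
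\[
t\cdot(g,[a:b])=(gt^{-1},[\chi(t)a:\chi(t)^{-1}b]).
\]
Let $M_{k,l}$ be the quotient, with the quotient metric.

\begin{proposition}\label{geo}
The manifold $M_{k,l}$ is simply connected, eight-dimensional and nonnegatively
curved. The group $SU(3)$ acts on it isometrically with cohomogeneity one.
\end{proposition}

\begin{proof}
The product $SU(3)\times\C P^1$ is simply connected, ten-dimensional and
nonnegatively curved, and $T$ is connected of dimension two. The first
assertion therefore follows from the homotopy sequence of the quotient map and
from O'Neill's theorem that the base of a Riemannian submersion inherits
nonnegative curvature from the total space \cite{ON66}.

Left multiplication on the factor $SU(3)$ is isometric and commutes with $T$,
so it descends to $M_{k,l}$. Its orbit space is $\C P^1/T$. Since $\chi$ is
onto, $T$ acts on the sphere $\C P^1$ through all rotations about one axis.
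Hence the orbit space is an interval.
\end{proof}

\section{Cohomological properties of the manifolds $M_{k,l}$}\label{cohomology}

We begin with the base $F=SU(3)/T$. Let $L_i\to F$ be the line bundle
associated to the character $t\mapsto t_i$, and put $x_i=c_1(L_i)$. By Borel's
theorem \cite{Bo53},
\[
H^*(F)=\C[x_1,x_2,x_3]/(\sigma_1,\sigma_2,\sigma_3),
\]
where the $\sigma_j$ are the elementary symmetric polynomials. Eliminating
$x_3=-x_1-x_2$ leaves the relations $x_1^2+x_1x_2+x_2^2=0$ and
$x_1^2x_2+x_1x_2^2=0$. With $\omega:=x_1^2x_2$ they give
\begin{equation}\label{table}
x_1^3=x_2^3=0,\qquad x_1x_2^2=-\omega .
\end{equation}
Thus $\omega$ spans $H^6(F)\cong\C$, and $(ax_1+bx_2)^3=3ab(a-b)\,\omega$.
Consequently, for $v\in H^2(F)$,
\begin{equation}\label{basecubes}
v^3=0\iff v\text{ is a multiple of }x_1,\ x_2\text{ or }x_3 .
\end{equation}

By construction $M_{k,l}$ is the projective bundle $P(L\oplus L^{-1})$ over
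$F$, where $L=L_1^k\otimes L_2^l$. Put $u:=c_1(L)=kx_1+lx_2$. For a complex
vector bundle $E\to F$ of rank two, the projective bundle formula
\cite[p.~606]{GH94} states that
$H^*(P(E))=H^*(F)[z]/(z^2+c_1(E)z+c_2(E))$ with $z$ of degree two. The total
Chern class of $L\oplus L^{-1}$ is $1-u^2$. Hence
\begin{equation}\label{ring}
H^*(M_{k,l})\text{ is a free $H^*(F)$-module with basis $1,z$, and }z^2=u^2 .
\end{equation}
Multiplying $u^2=k^2x_1^2+2klx_1x_2+l^2x_2^2$ by $x_i$ and using \eqref{table},
we find the meaning of the triple \eqref{triple}:
\begin{equation}\label{numbers}
x_iu^2=n_i\,\omega,\qquad i=1,2,3.
\end{equation}

\begin{lemma}\label{cubes}
Suppose $n_1n_2n_3\neq0$. Then every $w\in H^2(M_{k,l})$ with $w^3=0$ is a
multiple of $x_1$, $x_2$ or $x_3$.
\end{lemma}

\begin{proof}
By \eqref{basecubes} it is enough to show that $w\in H^2(F)$. If not, we may
rescale so that $w=v+z$ with $v\in H^2(F)$. By \eqref{ring},
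\[
0=(v+z)^3=(v^3+3vu^2)+(3v^2+u^2)\,z,
\]
and both brackets vanish. The second gives $u^2=-3v^2$, and the first then
reads $-8v^3=0$. By \eqref{basecubes}, $v=cx_i$ for some $i$ and some $c\in\C$.
But now $n_i\omega=x_iu^2=-3c^2x_i^3=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We write $\tilde u$, $\tilde z$ and $\tilde n_i$ for the data belonging to a
second pair $(\tilde k,\tilde l)$.

\begin{proposition}\label{invariant}
Let $\Phi:H^*(M_{\tilde k,\tilde l})\to H^*(M_{k,l})$ be an isomorphism, and
suppose $n_1n_2n_3\neq0$. Then $n(\tilde k,\tilde l)$ is equivalent to
$n(k,l)$.
\end{proposition}

\begin{proof}
The classes $\Phi(x_i)$ have vanishing cube and are pairwise linearly
independent. By Lemma \ref{cubes}, $\Phi(x_i)=\lambda_ix_{\pi(i)}$ for a
permutation $\pi$ and non-zero numbers $\lambda_i$. Up to a factor,
$x_1+x_2+x_3=0$ is the only linear relation among the $x_i$, so the $\lambda_i$
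have a common value $\lambda$. In particular, $\Phi$ maps the subring $H^*(F)$
onto itself.

It follows that $\Phi(\tilde z)=v+\mu z$ with $v\in H^2(F)$ and $\mu\neq0$. The
class
\[
\Phi(\tilde u^2)=\Phi(\tilde z)^2=(v^2+\mu^2u^2)+2\mu v\,z
\]
lies in $H^*(F)$. Hence $v=0$ and $\Phi(\tilde u^2)=\mu^2u^2$. Now
\eqref{numbers} gives
\[
\tilde n_i\,\Phi(\omega)=\Phi(x_i\tilde u^2)=\lambda\mu^2\,x_{\pi(i)}u^2
=\lambda\mu^2\,n_{\pi(i)}\,\omega,\qquad i=1,2,3.
\]
Since $\Phi(\omega)$ is a non-zero multiple of $\omega$, the two triples are
equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The manifolds $M_{k,1}$, $k\geq4$, have the required geometric properties by
Proposition \ref{geo}. The absolute values of the entries of $n(k,1)$ are
\[
0<2k-1<k^2-2k<k^2-1 .
\]
The quotient of the largest by the smallest depends only on the equivalence
class of the triple. It equals
\[
\frac{k^2-1}{2k-1}=\frac{2k+1}{4}-\frac{3}{4(2k-1)},
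\]
which is strictly increasing in $k$. By Proposition \ref{invariant} the rings
$H^*(M_{k,1})$, $k\geq4$, are pairwise non-isomorphic.
\end{proof}

\section{Proof of Theorem \ref{classification}}\label{proofclass}

This section is not needed for Theorem \ref{main}. Note that $n_1+n_2+n_3=0$.
Also $n(k,l)$ is not the zero triple, since $n_3=0$ forces $l=\pm k\neq0$ and
then $n_1\neq0$.

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose the rings are isomorphic. If one of the two triples has no zero entry,
apply Proposition \ref{invariant} to the isomorphism or to its inverse.
Otherwise both triples are equivalent to $(0,1,-1)$.

Conversely, suppose $\tilde n_i=c\,n_{\pi(i)}$ for a permutation $\pi$ and some
$c\neq0$. Let $f$ be the automorphism of $H^*(F)$ with $f(x_i)=x_{\pi(i)}$, and
write $f(\omega)=\varepsilon\omega$. By \eqref{numbers},
\[
x_{\pi(i)}f(\tilde u^2)=\varepsilon\tilde n_i\,\omega
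=\varepsilon c\,x_{\pi(i)}u^2,\qquad i=1,2,3.
\]
Poincar\'e duality for $F$ implies $f(\tilde u^2)=\varepsilon c\,u^2$. Choose
$\mu\in\C^*$ with $\mu^2=\varepsilon c$. By \eqref{ring}, the assignment
$\tilde z\mapsto\mu z$ extends $f$ to an isomorphism
$H^*(M_{\tilde k,\tilde l})\to H^*(M_{k,l})$.
\end{proof}

\begin{remarks}\label{final}\normalfont
\leavevmode
\begin{enumerate}
\item Each isomorphism type occurs for at most twelve ratios $k:l$. Indeed, it
leaves at most six possibilities for $n_1:n_2$, and each of them is a
non-trivial quadratic equation for $k:l$. This recovers \cite[Th.~3.4]{De15}.

\item The bound $k\geq4$ in Section \ref{proofmain} cannot be lowered to $3$,
because $n(3,1)=(5,3,-8)$ and $n(5,1)=(9,15,-24)$ are equivalent.

\item Both theorems hold for isomorphisms of abstract rings as well. The
algebra $H^*(M_{k,l})$ is generated in degree two, so it coincides with the
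graded ring $\bigoplus_j\mathfrak m^j/\mathfrak m^{j+1}$ of its nilradical
$\mathfrak m$. An abstract isomorphism therefore induces a graded one, which
acts in degree zero by a field automorphism $\tau$ of $\C$. Composing with the
automorphism $\mathrm{id}\otimes\tau^{-1}$ of $H^*(M_{k,l};\Q)\otimes\C$ makes
it $\C$-linear.
\end{enumerate}
\end{remarks}

\end{document}
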